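\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\ol{\overline}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\cone{cone}

\begin{document}
\title[Secant Varieties in the Algebraic Boundary]{Secant Varieties in the Algebraic Boundary of the Convex Hull of a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\A^{2r}$ be an irreducible real curve. A theorem of Sinn says that the $(r-1)$-th secant variety to $X$ is a component of the algebraic boundary of $\conv(X(\R))$ exactly when the $r$-tuples of real points spanning a face form a set of dimension $r$. We give a short proof by elementary convexity and dimension counts. It uses no theorem on secant varieties, and it covers singular and unbounded curves.
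\end{abstract}
\maketitle

\section{Introduction}
The \emph{algebraic boundary} of a convex semi-algebraic set is the Zariski closure of its euclidean boundary. Sanyal, Sottile and Sturmfels studied it for orbitopes in \cite{SSS}, and Ranestad and Sturmfels studied it for convex hulls of compact varieties in \cite{RS}, by means of projective biduality.

For the convex hull of a curve in even dimension, a secant variety is the natural candidate for a component. Sinn gave the following criterion (\cite{Sinn}, Theorem 4.6) and used it to decide which orbitopes in two infinite families are basic closed.

\begin{Thm*}
Let $X\subset\A^{2r}$ be an irreducible curve with Zariski-dense real points such that $C=\conv(X(\R))$ has non-empty interior. Write $M$ for the set of tuples in $X(\R)^r$ whose convex hull is a face of $C$. Then $\dim(M)=r$ if and only if the secant variety $S_{r-1}(X)$ is an irreducible component of the algebraic boundary of $C$.
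\end{Thm*}

We give a simpler proof, with one idea for each implication.

If $\dim(M)=r$, one has to show that the corresponding faces fill a set of dimension $2r-1$. In \cite{Sinn}, this is derived from the non-defectivity of secant varieties of curves \cite{Lange}, the finiteness of the set of secant planes through a general point, and a cylindrical decomposition of the graph of the secant map. We replace this chain by the fact that distinct faces have disjoint relative interiors.

For the converse, one has to pass from secant planes spanned by complex points to faces that are simplices with real vertices. This passage is asserted in \cite{Sinn} without further argument (we refer to the arXiv version throughout). The standard tools for such a question would be Terracini's Lemma, biduality and the trisecant lemma. We need none of them. Instead, we observe that a hyperplane contains only finitely many secant planes. This bounds the dimension of the faces in question, and a comparison of signs shows that almost all of them are simplices.

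Both ideas can be seen informally in the convex hull of the curve
\[
\{(\cos(t),\sin(t),\cos(3t),\sin(3t))\colon t\in[0,2\pi)\}.
\]
It has a two-parameter family of edges and a one-parameter family of triangles (cf.~\cite{RS}, Section 2.4). The edges do not cross, so they fill a three-dimensional set, which must be Zariski-dense in the secant variety. The triangles, on the other hand, cannot fill an open piece of the secant variety. If they did, the hyperplane supporting a general triangle would be tangent to the secant variety along an open part of that triangle. It would then contain a secant line through each point of this part. But it meets the curve in at most $6$ points, so it contains at most $15$ secant lines.

From \cite{Sinn}, we keep the map $\Phi$ below and the restriction to a general piece of the boundary. The identification of supporting and tangent hyperplanes on such a piece, and the dimension count for families of these hyperplanes, appear in \cite{RS}; see also \cite{Sinn2} and \cite{PSW}. Our treatment of unbounded curves is a variant of Scheiderer's in \cite{Sch}, Section 6.

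Section \ref{sec:Basics} lists the textbook facts that we use. Section \ref{sec:Cone} contains a lemma that is needed only for unbounded curves. The theorem is proved in Section \ref{sec:Proof}.

\section{Notation and basic facts}\label{sec:Basics}
Varieties are defined over $\R$ and are identified with their sets of complex points. A bar denotes the euclidean closure.

\begin{Def}
Let $C\subset\R^n$ be convex and let $X\subset\A^n$ be a variety.\\
(a) We write $\partial_aC$ for the Zariski closure in $\A^n$ of the boundary $\partial C$.\\
(b) A \emph{face} of $C$ is a convex subset that contains every segment in $C$ whose relative interior it meets.\\
(c) A \emph{secant $k$-plane} is the complex affine span of $k+1$ affinely independent points of $X$. The Zariski closure of the union of these planes is the \emph{secant variety} $S_k(X)$.
\end{Def}

The sets and maps whose dimensions we count are given by first-order formulas, so they are semi-algebraic. We use the following properties of a non-empty semi-algebraic set $A$ (\cite{BCR}, Section 2.8, and \cite{vdD}, Chapter 4, \S1).
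\begin{itemize}
\item[(D1)] The set $A$ has the same dimension as its Zariski closure.
\item[(D2)] If $f$ is a semi-algebraic map on $A$ with fibres of dimension at most $d$, then $\dim(f(A))\leq\dim(A)\leq\dim(f(A))+d$.
\item[(D3)] We have $\dim(\ol A\setminus A)<\dim(A)$. Applied to $B\setminus A$, this shows: if $B\supset A$ is semi-algebraic of the same dimension, then the interior of $A$ in $B$ also has this dimension.
\end{itemize}
For a convex set $C\subset\R^n$ with non-empty interior, closed or not, we use the following (cf.~\cite{Roc}, in particular Sections 11 and 18).
\begin{itemize}
\item[(C1)] Each point of $\partial C$ lies on a supporting hyperplane. Locally, $\partial C$ is the graph of a convex function, so its non-empty open semi-algebraic subsets have dimension $n-1$.
\item[(C2)] Proper faces lie in $\partial C$, and distinct faces have disjoint relative interiors.
\end{itemize}

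From now on, $X\subset\A^{2r}$ is an irreducible curve with Zariski-dense real points, $C=\conv(X(\R))$ has non-empty interior, and $S=S_{r-1}(X)$.

\begin{Rem}\label{Rem:Setup}
(a) The curve $X$ is irreducible over $\C$, since otherwise its real points would lie in the finite intersection of two conjugate curves. It lies in no hyperplane, because $C$ has interior points. So every hyperplane meets $X$ in a finite set, and the affinely dependent tuples form a proper subvariety $V$ of the irreducible variety $X^r$. In particular, $\dim(V)<r$.\\
(b) The union of the secant $(r-1)$-planes is the image of the map
\[
\Phi\colon (X^r\setminus V)\times\Bigl\{\lambda\in\C^r\colon\sum_i\lambda_i=1\Bigr\}\to\A^{2r},\qquad (x,\lambda)\mapsto\sum_i\lambda_ix_i.
\]
So $S$ is irreducible and $\dim(S)\leq 2r-1$. The image of a morphism contains a dense Zariski-open subset of its closure (Chevalley). We can therefore fix a dense Zariski-open set $S_0\subset S$ of regular points, each of which lies on a secant $(r-1)$-plane.
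\end{Rem}

\section{The Cone Associated with a Curve}\label{sec:Cone}
We identify $\R^{2r}$ with the hyperplane $\{1\}\times\R^{2r}$ in $\R^{2r+1}$, so that affine functions become linear forms. Write $\cone(N)$ for the set of non-negative linear combinations of elements of $N$, and let $K$ be the closure of $\cone(X(\R))$. The first coordinate is non-negative on $K$, and the points of $K$ where it equals $1$ form $\ol C$.

If $X(\R)$ is compact, then $\cone(X(\R))$ is already closed. In general, only finitely many generators are missing.

\begin{Lem}\label{Lem:Cone}
There is a finite set $E\subset K$ with $K=\cone(X(\R)\cup E)$.
\end{Lem}

\begin{proof}
Let $L=K\cap(-K)$, let $\pi$ be the orthogonal projection onto $L^\perp$, and set
\[
D=\{\pi(x)/\|\pi(x)\|\colon x\in X(\R)\setminus L\}.
\]
The set $\ol D$ consists of unit vectors in the closed convex cone $K\cap L^\perp$, which contains no line. So the compact set $\conv(\ol D)$ misses the origin, and hence $\cone(\ol D)$ is closed. The orthogonal sum $L+\cone(\ol D)$ is then a closed convex cone between $X(\R)$ and $K$, so it equals $K$. Since $D\subset L+\cone(X(\R))$, we can let $E$ consist of a basis of $L$, its negative, and $\ol D\setminus D$. The last set is finite by (D3), because $\dim(D)\leq1$.
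\end{proof}

\begin{Exm}
For the plane curve $y(1+x^2)=1$, the set $\ol C$ is the strip $0\leq y\leq1$, and we can take $E=\{(0,1,0),(0,-1,0),(1,0,0)\}$.
\end{Exm}

\section{Secant Varieties, Supporting Hyperplanes and Faces}\label{sec:Proof}
\begin{Thm}
Let $M\subset X(\R)^r$ be the set of tuples whose convex hull is a face of $C$. Then $\dim(M)=r$ if and only if $S$ is an irreducible component of $\partial_aC$.
\end{Thm}

\begin{proof}
Suppose that $\dim(M)=r$. Restrict $\Phi$ to the pairs $(x,\lambda)$ with $x\in M\setminus V$ and all $\lambda_i>0$, which form a set of dimension $2r-1$. The point $\Phi(x,\lambda)$ lies in the relative interior of the simplex $\conv(x_1,\ldots,x_r)$, which is a proper face of $C$. By (C2), it lies in $\partial C$ and determines this simplex. So it determines $(x,\lambda)$ up to a permutation, and (D2) gives $\dim(S\cap\partial C)\geq2r-1$. Both $S$ and $\partial_aC$ have dimension at most $2r-1$, and $S$ is irreducible. Hence $S$ is a component of $\partial_aC$.

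\medskip
Conversely, suppose that $S$ is a component of $\partial_aC$. Remove from $\partial C$ the other components and $S\setminus S_0$. What remains is a non-empty open subset of $\partial C$ contained in $S_0$, and it has dimension $2r-1$ by (C1). Let $U$ be its interior in $S(\R)$. By (D3), $U$ is a non-empty smooth manifold of dimension $2r-1$, and it is open in $\partial C$.

Let $\cH$ be the set of linear forms on $\R^{2r+1}$ of norm $1$ that are non-negative on $C$ and have a zero in $U$. If $h\in\cH$ vanishes at $p\in U$, then $h|_U$ has a minimum at $p$. So the hyperplane $\{h=0\}\subset\A^{2r}$ is the affine tangent hyperplane $T_pS$. Together with (C1), this shows:
\begin{equation}\label{eq:unique}
\text{at each $p\in U$, exactly one form $h_p\in\cH$ vanishes.}
\end{equation}
For $h\in\cH$, write $F_h=\{x\in\ol C\colon h(x)=0\}$. This is a convex subset of $\partial C$.

\medskip
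\emph{Step 1: We have $\dim(F_h)\leq r-1$ for all $h\in\cH$, and $\dim(\cH)\geq r$.}
Each $p\in U\cap F_h$ lies on a secant $(r-1)$-plane. This plane is contained in $S$ and therefore in $T_pS=\{h=0\}$. But $\{h=0\}$ contains only finitely many secant $(r-1)$-planes, because it meets $X$ in a finite set. So $U\cap F_h$ has dimension at most $r-1$. As it is non-empty and open in the convex set $F_h$, the same bound holds for $F_h$. Applying (D2) to $p\mapsto h_p$, we get $\dim(\cH)\geq(2r-1)-(r-1)=r$.

\medskip
Set $Y=X(\R)\cup E$, with $E$ as in Lemma \ref{Lem:Cone}. We say that a tuple of elements of $Y$ \emph{determines} $h$ if $h$ is the only form in $\cH$ that vanishes on all its entries.

\medskip
\emph{Step 2: Every $h\in\cH$ is determined by a tuple in $M$, in $E\times Y^{r-1}$ or in $Y^{r-1}$.}
Fix $p\in U\cap F_h$. The sets $F_h$ and $Y\cap\ker(h)$ have the same linear span. Indeed, each point of $F_h$ is a positive combination of elements of $Y$, and $h$ vanishes on these because $h\geq0$ on $K$. Conversely, if $y\in Y\cap\ker(h)$, then $p+y$ is a positive multiple of a point of $F_h$.

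By Step 1, this span has dimension at most $r$. Choose generators $y_1,\ldots,y_r\in Y\cap\ker(h)$ for it, allowing repetitions. Since $p$ lies in their span, they determine $h$ by \eqref{eq:unique}. If one of them is in $E$, we are done after reordering, so assume that all are in $X(\R)$. If $\conv(y_1,\ldots,y_r)=F_h$, then this set is the face $C\cap\ker(h)$ of $C$, and the tuple is in $M$.

Otherwise, there is a point $z=\sum_ia_iy_i$ in $F_h\setminus\conv(y_1,\ldots,y_r)$. The $a_i$ sum to $1$, so one of them is negative, say $a_r<0$. Any $g\in\cH$ vanishing at $y_1,\ldots,y_{r-1}$ satisfies
\[
0\leq g(z)=a_r\,g(y_r)\leq0,
\]
so it vanishes at $y_r$ as well. Thus $(y_1,\ldots,y_{r-1})$ already determines $h$. This completes Step 2.

\medskip
Sending a tuple to the form it determines, where there is one, is a semi-algebraic map. The sets $E\times Y^{r-1}$ and $Y^{r-1}$ have dimension at most $r-1$. So the two steps and (D2) give
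\[
r\leq\dim(\cH)\leq\max\{\dim(M),\,r-1\}.
\]
Since $M\subset X(\R)^r$, we conclude that $\dim(M)=r$.
\end{proof}

\begin{Rem}
The faces found in Step 2 are cut out by supporting hyperplanes. So the theorem remains true, with the same proof, if $M$ is replaced by the set of tuples whose convex hull is an \emph{exposed} face of $C$.
\end{Rem}

{\small
\begin{thebibliography}{99}
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{Lange} H.~Lange, Higher secant varieties of curves and the theorem of Nagata on ruled surfaces, \emph{Manuscripta Math.} 47 (1984).

\bibitem{PSW} D.~Plaumann, R.~Sinn and J.~L.~Wesner, Families of faces and the normal cycle of a convex semi-algebraic set, arXiv:2104.13306.

\bibitem{RS} K.~Ranestad and B.~Sturmfels, The convex hull of a variety, arXiv:1004.3018.

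\bibitem{Roc} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SSS} R.~Sanyal, F.~Sottile and B.~Sturmfels, Orbitopes, arXiv:0911.5436.

\bibitem{Sch} C.~Scheiderer, Semidefinite representation for convex hulls of real algebraic curves, arXiv:1208.3865.

\bibitem{Sinn} R.~Sinn, The algebraic boundary of $\mathrm{SO}(2)$-orbitopes, arXiv:1108.2992.

\bibitem{Sinn2} R.~Sinn, Algebraic boundaries of convex semi-algebraic sets, arXiv:1405.7822.
\end{thebibliography}
}
\end{document}
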